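\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\D{\mathrm D}
\def\d{\,\mathrm d}
\def\i{\mathrm i}
\def\e{\mathrm e}
\def\Oh{\mathcal O}
\def\eps{\varepsilon}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Thermo-elasticity in cubic media]{Sharp decay rates for thermo-elasticity\\ in cubic media of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the $L^1$--$L^\infty$ decay rate of the system of thermo-elasticity for every anisotropic cubic medium in every dimension $n\ge3$. It is $t^{-(n-1)/2}$ for $n\le5$, it is $t^{-5/2}\log t$ for $n=6$, and it is $t^{-(8n-3)/18}$ for $n\ge7$. No non-degeneracy condition is imposed on the material constants, and each rate is attained.
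\end{abstract}
\maketitle

\section{Introduction}
Decay estimates in isotropic thermo-elasticity rest on the Helmholtz decomposition, see Jiang--Racke \cite{JR}. Crystals admit no such splitting. In the plane, cubic and rhombic media were studied by Borkenstein \cite{Bor} and Doll \cite{Dol}, and general media by Reissig and Wirth \cite{RW}, \cite{W08}. The step to higher dimensions is due to Wirth \cite{W}, whose estimate for cubic media is our starting point.

We consider the Cauchy problem for
\begin{subequations}\label{eq:CP}
\begin{align}
 U_{tt}+A(\D)U+\gamma\nabla\theta&=0,\\
 \theta_t-\kappa\Delta\theta+\gamma\nabla\cdot U_t&=0
\end{align}
\end{subequations}
on $\R^n$, $n\ge3$, with displacement $U$ and temperature $\theta$. A cubic medium with constants $\lambda,\mu,\tau$ has the symbol
\begin{equation}\label{eq:A}
 A(\xi)=\mu|\xi|^2I+\alpha\diag(\xi_1^2,\dots,\xi_n^2)+\beta\,\xi\otimes\xi,
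 \qquad \alpha=\tau-\lambda-2\mu,\quad\beta=\lambda+\mu .
\end{equation}
Our only assumptions are the following:
\begin{itemize}
\item $\kappa>0$ and $\gamma\in\R\setminus\{0\}$;
\item $A(\xi)$ is positive definite for $\xi\neq0$;
\item $\alpha\ne0$, i.e., the medium is not isotropic.
\end{itemize}
Let $S(t)$ be the propagator for the vector $V=(\sqrt{A(\D)}\,U,U_t,\theta)$, and let $\|V\|_{p,r}=\|\langle\D\rangle^rV\|_{L^p}$. We look for the best function $\varrho$ in
\begin{equation}\label{eq:disp}
 \|S(t)V_0\|_q\lesssim\varrho(t)^{\frac1p-\frac1q}\|V_0\|_{p,r},\qquad 1\le p\le2,\quad \tfrac1p+\tfrac1q=1 .
\end{equation}

For $n=3$, Wirth \cite[Sect.~4.2]{W} obtained $\varrho(t)=(1+t)^{-1/2}$ for $p>1$ and $r>3(1/p-1/q)$. This rate comes from his estimate near the conic directions $(\pm1,\pm1,\pm1)$. His analysis leaves out the so-called $\gamma$-degenerate directions and some exceptional media, for example $\lambda+\mu=0$ and $\tau=\mu$. For $n\ge4$ his estimates are micro-local and stay away from degenerate directions. For the related system of pure elasticity in $\R^3$, Liess \cite{Lie} proved the rate $t^{-1/2-1/k}$, for some integer $k$, in generic nearly isotropic cubic crystals. We know of no published estimate for the full solution of \eqref{eq:CP} in anisotropic cubic media with $n\ge4$.

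We prove \eqref{eq:disp} for all media as above with
\begin{equation}\label{eq:rate}
 \varrho(t)=\varrho_n(t)\sim
 \begin{cases}
 (1+t)^{-\frac{n-1}2},& n=3,4,5,\\
 (1+t)^{-\frac52}\log(2+t),& n=6,\\
 (1+t)^{-\frac{8n-3}{18}},& n\ge7 .
 \end{cases}
\end{equation}
The regularity is $r=n(1/p-1/q)$ for $p>1$ and any $r>n$ for $p=1$ (Theorem~\ref{thm:main}). The power of $t$ is optimal for all $n$ and $p$, however large $r$ is taken, and for $p=1$ so is the logarithm (Theorem~\ref{thm:low}). We do not decide whether the logarithm is needed for $n=6$ and $1<p<2$.

The case distinction has a geometric origin. Undamped waves exist only on the mirror planes $\xi_j=0$ and $\xi_i=\pm\xi_j$. Their slowness surfaces are ellipsoids within these planes, which suggests the rate $t^{-(n-1)/2}$ of the wave equation. However, frequencies at distance $t^{-1/2}$ from the plane $\xi_1=\xi_2$ are still undamped at time $t$. If the remaining $n-2$ co-ordinates are at distance about $t^{-1/3}$ from $\xi_1$, each of them can produce a fold caustic. One is led to integrate a product of $n-2$ Airy functions, and the product becomes integrable once $n-2>4$.

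In Section~\ref{sec2} we write the propagator as an average of purely elastic propagators and estimate its non-resonant part. Section~\ref{sec3} treats the remaining part, which contains the caustics. Upper and lower bounds for \eqref{eq:CP} are deduced in Section~\ref{sec4}.

\section{Treatment of the full symbol}\label{sec2}
Both $\mu$ and $2\mu+\alpha$ occur as eigenvalues of $A(\xi)$, at $\xi=(1,0,\dots,0)$ and $\xi=(1,1,0,\dots,0)$ respectively. After rescaling $t$ and $\theta$ we may therefore assume
\begin{equation}
 \mu=1,\qquad \alpha>-2 .
\end{equation}
We fix the function in \eqref{eq:rate} as $\varrho_n(t)=(1+t)^{-(n-1)/2}E_n(t^{1/3})$, where
\[
 E_n(\Lambda)=1\quad(n\le5),\qquad E_6(\Lambda)=\log(2+\Lambda),\qquad E_n(\Lambda)=(1+\Lambda)^{\frac{n-6}6}\quad(n\ge7).
\]
The letter $N$ denotes an arbitrarily large exponent. A family of functions is \emph{bounded in $C^\infty$} if each derivative is bounded uniformly over the family. We fix an even $\chi\in C_0^\infty(-2,2)$ which equals $1$ on $[-1,1]$ and is non-increasing on $[0,\infty)$.

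\subsection{The resolvent}
We have $S(t)=\e^{\i tB(\D)}$ with
\[
 B(\xi)=\begin{pmatrix}0&-\i\sqrt{A(\xi)}&0\\ \i\sqrt{A(\xi)}&0&-\gamma\xi\\ 0&-\gamma\xi^T&\i\kappa|\xi|^2\end{pmatrix}.
\]
Since $\Im B\ge0$, the operator $S(t)$ is a contraction on $L^2$. For $R>0$ put $B_R(\xi)=R^{-1}B(R\xi)$, and let $\xi$ vary in a compact subset of $\R^n\setminus\{0\}$. For $\nu\ne0,\i\kappa R|\xi|^2$ the equation $(\nu-B_R)V=F$ is equivalent to
\begin{equation}\label{eq:res}
\begin{gathered}
 V_1=\frac{F_1-\i\sqrt A\,V_2}{\nu},\qquad V_3=\frac{F_3-\gamma\,\xi\cdot V_2}{\nu-\i\kappa R|\xi|^2},\\
 (\nu^2-A-b\,\xi\otimes\xi)V_2=\i\sqrt A\,F_1+\nu F_2-\frac b\gamma\,\xi F_3,\qquad
 b=\frac{\gamma^2\nu}{\nu-\i\kappa R|\xi|^2}.
\end{gathered}
\end{equation}
Thus heat conduction merely makes $\beta$ complex. We write $A+b\,\xi\otimes\xi=H_c(\xi)$, where
\begin{equation}\label{eq:H}
 H_c(\xi)=|\xi|^2I+\alpha\big(\diag(\xi_j^2)-c^{-1}\xi\otimes\xi\big),\qquad c=c(\nu,\xi)=-\frac{\alpha}{\beta+b}.
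\end{equation}
Note that $\Im H_c\ge0$ for all $c$ in the half-plane $\alpha\Im c>0$.

\begin{lem}\label{lem:c}
Let $\nu$ vary in a compact subset of $(0,\infty)$. For each $R>0$ we can write $c(\nu,\xi)=c_0+hz(\nu,\xi)$, where $c_0\in\R$ takes at most two values,
\[
 h>0,\qquad \frac h{(1+h)^2}\sim\min(R,R^{-1}),\qquad \alpha\Im z\gtrsim1,
\]
and $z$ is bounded in $C^\infty$ uniformly in $R$.
\end{lem}
\begin{proof}
Let $\delta=\min(R,R^{-1})$. Then $b=b_0+\delta\tilde b$ with
\[
 b_0=0,\quad\tilde b=\frac{\gamma^2\nu}{\delta\nu-\i\kappa|\xi|^2}\quad(R\ge1),\qquad
 b_0=\gamma^2,\quad\tilde b=\frac{\i\gamma^2\kappa|\xi|^2}{\nu-\i\kappa\delta|\xi|^2}\quad(R<1).
\]
In both cases $\tilde b$ is bounded in $C^\infty$ and $\Im\tilde b\gtrsim1$. If $\beta+b_0\ne0$, then $|\beta+b|\sim1$, and we take $c_0=-\alpha/(\beta+b_0)$, $h=\delta$. This gives $z=\alpha\tilde b/((\beta+b)(\beta+b_0))$ and $\Im z=\alpha\Im\tilde b/|\beta+b|^2$. If $\beta+b_0=0$, we take $c_0=0$, $h=\delta^{-1}$ and $z=-\alpha/\tilde b$.
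\end{proof}

\subsection{Averages of elastic waves}
For real $c$ the matrix $H_c$ is symmetric. The following estimate is proved in the rest of this section and in Section~\ref{sec3}.

\begin{thm}[Averaged elastic estimate]\label{thm:av}
Let $c_0\in\R$, $\vartheta\in C_0^\infty(\R^n\setminus\{0\})$, $m\in C_0^\infty(0,\infty)$ and $\varphi_0\in C_0^\infty(\R)$. For $h>0$ put $\varphi(c)=h^{-1}\varphi_0((c-c_0)/h)$ and $\delta=h/(1+h)^2$. Then, uniformly in $x$, $h$ and $T>0$,
\begin{equation}\label{eq:av}
 \Big|\iint\e^{\i x\cdot\xi}\,\vartheta(\xi)\varphi(c)\,\e^{\i T\sqrt{H_c(\xi)}}\,m(H_c(\xi))\d c\d\xi\Big|\lesssim\varrho_n(T\delta).
\end{equation}
For fixed supports the constant is controlled by the product of $C^k$-norms of $\vartheta$, $m$, $\varphi_0$, for some $k$.
\end{thm}

\begin{prop}\label{prop:red}
Theorem~\ref{thm:av} implies that, uniformly in $x$, $R>0$ and $T>0$,
\begin{equation}\label{eq:loc}
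 \Big|\int\e^{\i x\cdot\xi}\vartheta(\xi)\e^{\i TB_R(\xi)}\d\xi\Big|\lesssim\varrho_n\big(T\min(R,R^{-1})\big).
\end{equation}
\end{prop}
\begin{proof}
Let $\delta=\min(R,R^{-1})$. We may assume that $T\delta\ge1$ and that the $\xi_j^2$ are distinct and non-zero. For real $\nu$ we have $|b|\le\gamma^2$. Hence \eqref{eq:res} gives
\begin{equation}\label{eq:resb}
 |(\nu-B_R)^{-1}|\lesssim(|\nu|+\delta)^{-1}\qquad\text{if $|\nu|$ is small or large};
\end{equation}
for small $\nu$ one recovers $V_1$ from the second row of the system. There are no real eigenvalues at all. Indeed, $\Im b\ne0$ forces $\xi\cdot V_2=0$ for an eigenvector, so $V_2$ would be an eigenvector of $\diag(\xi_j^2)$ orthogonal to $\xi$. Consequently
\[
 \e^{\i TB_R}=\frac1{2\pi\i}\int_\R\e^{\i T\nu}(\nu-B_R)^{-1}\d\nu .
\]
We split this integral smoothly. By \eqref{eq:resb} and $N$ integrations by parts, small and large $|\nu|$ contribute $\Oh((T\delta)^{-N})$. Since $\overline{B_R(-\xi)}=-B_R(\xi)$, it remains to consider a compact interval in $(0,\infty)$. There, by \eqref{eq:res}, each entry of the resolvent is a linear combination of $1$ and the entries of $(\nu^2-H_{c(\nu,\xi)})^{-1}$, with coefficients bounded in $C^\infty$. The term $1$ contributes $\Oh(T^{-N})$.

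Let $\alpha>0$; for $\alpha<0$ one uses the lower half-plane instead. If $F$ is bounded and holomorphic in the upper half-plane, the Fourier transform of $F|_\R$ is supported in $[0,\infty)$. Therefore
\[
 F(z)=\int_\R k_z(s)F(s)\d s,\qquad k_z(s)=\frac1{2\pi}\int\chi_+(\sigma)\e^{\i\sigma(z-s)}\d\sigma,
\]
where $\chi_+=\chi$ on $(-\infty,0]$ and $\chi_+=1$ on $[0,\infty)$. The kernel $k_z$ is a Schwartz function which depends smoothly on $z$. We apply this to $F(s)=(\nu^2-\i\epsilon-H_{c_0+hs})^{-1}$, with $z$ from Lemma~\ref{lem:c}.

For $m\in C_0^\infty(0,\infty)$ we have, uniformly in $\varkappa\in\R$,
\[
 \lim_{\epsilon\downarrow0}\frac1{2\pi\i}\int_0^\infty\frac{\e^{\i T\nu}m(\nu^2)\,2\nu}{\nu^2-\i\epsilon-\varkappa}\d\nu=\e^{\i T\sqrt\varkappa}m(\varkappa)+\Oh(T^{-N}),
\]
and the integrals are bounded uniformly in $\epsilon$ and $\varkappa$. By the spectral theorem we are thus left, up to $\Oh(T^{-N})$, with entries of matrices
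\[
 \int\e^{\i T\sqrt{H_{c_0+hs}}}\,\tilde m(H_{c_0+hs},\xi,s)\d s .
\]
Here $\tilde m(\varkappa,\xi,s)$ is compactly supported in $\varkappa>0$, $\xi\neq0$, and is a Schwartz function uniformly in $R$. We decompose $\tilde m$ dyadically into pieces with $\langle s\rangle\sim2^l$ and expand each piece in a Fourier series in $(\varkappa,\xi,2^{-l}s)$. Each term is of the form \eqref{eq:av} with $2^lh$ in place of $h$. This changes $h/(1+h)^2$ by at most a factor $2^l$, while the coefficients decay rapidly in $2^l$ and in the Fourier index. Summation gives \eqref{eq:loc}.
\end{proof}

\subsection{Spectral averaging and decomposition}
From now until the end of Section~\ref{sec3} we use the notation of Theorem~\ref{thm:av} and put $\Theta=T\delta\le T$. We may assume that $\Theta$ is large. Let
\[
 f(w,\xi)=\sum_{j=1}^n\frac{\xi_j^2}{\xi_j^2-w},\qquad v_j(w,\xi)=\frac{\xi_j}{\xi_j^2-w},\qquad\text{so that}\quad\partial_wf=|v|^2 .
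\]
If the $\xi_j^2$ are distinct and non-zero and $c\ne0$, the equation $f(w,\xi)=c$ has $n$ real roots. Each root gives a simple eigenvalue $|\xi|^2+\alpha w$ of $H_c$ with eigenvector $v$. Hence
\begin{equation}\label{eq:sa}
 \int\varphi(c)F(H_c)\d c=\int F(|\xi|^2+\alpha w)\,\varphi(f)\,v\otimes v\d w,\qquad\int|\varphi(f)||v|^2\d w=n\|\varphi\|_{L^1}.
\end{equation}
This is a matrix form of spectral averaging for rank one perturbations, cf.\ Simon--Wolff \cite{SW}.

We rescale $\xi\mapsto\xi/\sqrt T$ and $w\mapsto w/T$. Then the integral in \eqref{eq:av} becomes $T^{-n/2}\mathcal K[1]$, with a new $x$, where
\[
 \mathcal K[a]=\iint\e^{\i x\cdot\xi}F_T(|\xi|^2+\alpha w)\,\vartheta(\xi/\sqrt T)\,\varphi(f)\,v\otimes v\;a(w,\xi)\d w\d\xi
\]
and $F_T(\varkappa)=\e^{\i\sqrt{T\varkappa}}m(\varkappa/T)$.

Next we pass from the wave phase to a Schr\"odinger phase, a known device (see, e.g., \cite{MS}). By stationary phase, $\widehat{F_T}(u)$ is $\Oh(T^{1/2})$ on a compact interval $\mathcal U\subset(0,\infty)$ and $\Oh((T\langle u\rangle)^{-N})$ elsewhere. Thus for $|a|\le1$
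\begin{gather}
 |\mathcal K[a]|\lesssim1+T^{1/2}\sup_{u\in\mathcal U,\;y\in\R^n}|I[a]|,\notag\\
 I[a]=\iint\e^{\i u(|\xi-y|^2+\alpha w)}\,\vartheta(\xi/\sqrt T)\,\varphi(f)\,v\otimes v\;a\d w\d\xi .\label{eq:I}
\end{gather}
So the contribution of $a$ to \eqref{eq:av} is $\Oh(\varrho_n(\Theta))$ as soon as
\begin{equation}\label{eq:goal}
 |I[a]|\lesssim\delta^{-\frac{n-1}2}E_n(\Theta^{1/3}).
\end{equation}

Let $K$ be a large constant. Implicit constants may depend on $K$, except in terms where $K$ is displayed. Put $Z_0=K^2\delta^{-1/2}$ and
\[
 \chi_Z(w)=\chi(w/Z^2)-\chi(4w/Z^2),\qquad Z=2Z_0,4Z_0,\dots
\]
Only $Z\lesssim\sqrt T$ contributes to $\mathcal K$, and we keep only these $Z$. Put further
\[
 G_Z=\frac Z{K(1+h)},\qquad \Pi_G=\prod_{j=1}^n(1-\chi)\Big(\frac{|\xi_j|-\zeta}G\Big)\quad\text{if }w=\zeta^2,\ \zeta>0,
\]
and $\Pi_G=1$ if $w<0$. Almost everywhere on the domain of integration of $\mathcal K$,
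\begin{equation}\label{eq:dec}
 1=\chi(w/Z_0^2)+\sum_Z\chi_Z\Pi_{G_Z}+\sum_Z\ \sum_{G=G_Z,\,G_Z/2,\dots}\chi_Z(\Pi_{G/2}-\Pi_G).
\end{equation}
We call the terms of the double sum \emph{resonant} and the other terms \emph{non-resonant}.

\subsection{The non-resonant terms}
We use two standard facts on one-dimensional integrals, see \cite[Ch.~VIII]{St} and \cite[Sect.~7.7]{Ho}.
\begin{itemize}
\item \emph{Van der Corput's lemma.} If $|\phi^{(k)}|\ge\epsilon$ on an interval, with $\phi'$ monotone when $k=1$, then $|\int\e^{\i\Lambda\phi}a|\lesssim(\Lambda\epsilon)^{-1/k}(\|a\|_\infty+\|a'\|_1)$.
\item \emph{Stationary phase with parameters.} If $\phi$ and $a$ are bounded in $C^\infty$, $a$ has bounded support, and $|\phi''|\gtrsim1$ on an interval containing this support and a critical point, then $\int\e^{\i\Lambda\phi}a=\Lambda^{-1/2}\e^{\i\Lambda\psi}\tilde a$. Here $\psi$ is the critical value and $\tilde a$ is bounded in $C^\infty$ as a function of the parameters.
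\end{itemize}
We also need a variant of an estimate of Alazard--Burq--Zuily \cite{ABZ}.

\begin{lem}\label{lem:A}
Let $a\in C_0^\infty(\R^k)$ and let $\Phi$ be real and smooth near $\supp a$. Assume that on $\supp a$ the functions $a$ and $\Phi''$ are bounded in $C^\infty$, that $|\det\Phi''|\gtrsim1$, and that $\nabla\Phi$ takes each value a bounded number of times. Then for $\Lambda\gtrsim1$, independently of the size of $\supp a$,
\[
 \Big|\int\e^{\i\Lambda\Phi}a\Big|\lesssim\Lambda^{-k/2}\Big(1+\Lambda^{1/2}\inf_{\supp a}|\nabla\Phi|\Big)^{-N}.
\]
\end{lem}
\begin{proof}
A dilation reduces the claim to $\Lambda=1$. Repeated integration by parts with $\langle\nabla\Phi\rangle^{-2}(1-\i\nabla\Phi\cdot\nabla)$ bounds the integral by a multiple of $\int_{\supp a}\langle\nabla\Phi\rangle^{-N-k-1}$. Now take $\nabla\Phi$ as a new variable.
\end{proof}

In all our applications the equation $\nabla\Phi=\mathrm{const}$, together with $f=c$ if $w$ is defined implicitly, is a rational system of bounded degree. Its solutions in $\supp a$ are non-degenerate, so their number is bounded by B\'ezout's theorem. We will not mention this hypothesis again.

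\begin{prop}\label{prop:nonres}
The non-resonant terms contribute $\Oh(\Theta^{-(n-1)/2})$ to \eqref{eq:av}.
\end{prop}
\begin{proof}
Consider first $a=\chi(w/Z^2)$ with $Z=Z_0$. Using $\chi(\xi_j/(KZ))$ we may assume that each co-ordinate is either \emph{small}, $|\xi_j|\le2KZ$, or \emph{large}, $|\xi_j|\ge KZ$. Since $|\xi|\sim\sqrt T\gg KZ$, at most $n-1$ co-ordinates are small. We return to the variable $c=f$, so that $\varphi(f)\,v\otimes v\d w=\varphi(c)|v|^{-2}v\otimes v\d c$. We freeze generic values of $c$ and of the small co-ordinates and regard each root $w$ as a function of the large ones.

Take a point $(w,\xi)$ of the support and let $\rho=\min(|w|,\min_i|\xi_i^2-w|)$. For complex $w'$ with $|w'-w|\le\rho/10$,
\[
 |f(w',\xi)-c|=|w'-w|\,\Big|\sum_iv_i^2\frac{\xi_i^2-w}{\xi_i^2-w'}\Big|\ge\tfrac12|w'-w||v|^2 .
\]
Moving a large $\xi_j$ by a complex number of modulus at most $Z$ changes $f(w',\xi)$ by $\Oh(K^{-1}|w|\xi_j^{-2})$. We claim that
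\[
 |w|\xi_j^{-2}\lesssim\rho|v|^2 .
\]
If $\rho\ge|w|/2$, this follows from $v_j^2\gtrsim\xi_j^{-2}$. Otherwise $\rho=|\xi_i^2-w|<\xi_i^2$ for some $i$, and then $\rho|v|^2\ge1$.

By Rouch\'e's theorem the root continues holomorphically to the polydisc of radius $Z$ and moves by $\Oh(K^{-1}\rho)$. In particular $w$, all $\xi_i^2-w$, all $v_i$ and $\sum v_i^2$ change only by factors $1+\Oh(K^{-1})$. By Cauchy's inequalities, the amplitude and the Hessian of $|\xi-y|^2+\alpha w$ are bounded in $C^\infty$, and this Hessian is $2I+\Oh(K^{-1})$. Lemma~\ref{lem:A} shows that the integral over the large co-ordinates is $\Oh(1)$. Integration over the frozen variables gives $|I[a]|\lesssim Z^{n-1}$.

Now let $a=\chi_Z\Pi_{G_Z}$. On its support $|\xi_i^2-w|\gtrsim ZG_Z\gtrsim\delta Z^2$ and $|v|^2\lesssim G_Z^{-2}\lesssim h/(\delta Z^2)$. Therefore $\partial_w^N(\varphi(f)v_iv_ja)$ is a finite sum of terms
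\[
 (\delta Z^2)^{-N}\,h^k\varphi^{(k)}(f)\,|v|^2\,\tilde a .
\]
Here $\|h^k\varphi^{(k)}\|_{L^1}\lesssim1$, and $\tilde a$ is a product of the bounded quantities
\[
 v_iv_j/|v|^2,\qquad \delta Z^2/(\xi_l^2-w),\qquad \delta Z^2|v|^2/h
\]
and of cut-off functions of $w/Z^2$ and $(|\xi_l|-\zeta)/G_Z$. The preceding argument applies to such amplitudes. Integrating by parts in $w$ we obtain $|I[a]|\lesssim(\delta Z^2)^{-N}Z^{n-1}$, provided that $KZ\ll\sqrt T$. These bounds add up to $\Oh(\delta^{-(n-1)/2})$.

There remain boundedly many $Z\sim\sqrt T$. For them we integrate by parts in $\mathcal K[a]$ itself, where the phase has $w$-derivative of size one. Together with \eqref{eq:sa} this gives $|\mathcal K[a]|\lesssim T^{n/2}\Theta^{-N}$.
\end{proof}

\section{Resonant terms and their caustics}\label{sec3}
\subsection{A normal form}
We prove \eqref{eq:goal} for the sum of the resonant terms. By Fourier inversion, $\vartheta(\xi/\sqrt T)$ is an absolutely convergent superposition of modulations of $\prod_j\chi(\xi_j/(C\sqrt T))$. Modulations only shift $y$, so we may replace $\vartheta(\xi/\sqrt T)$ by this product. We now fix $u$ and $y$.

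The difference $\Pi_{G/2}-\Pi_G$ telescopes into $n$ products. In each of them $||\xi_j|-\zeta|\ge G/2$ for all $j$, and $||\xi_j|-\zeta|\le2G$ for one $j$. After a partition of unity in each $\xi_j/Z$, reflections and a permutation, this index is $1$ and $\xi_j\ge-Z/10$ for all $j$. With $d_j=\xi_j-\zeta$ we have
\begin{equation}\label{eq:f}
 f=n+\frac\zeta2\sum_j\Big(\frac1{d_j}-\frac1{d_j+2\zeta}\Big),\qquad v_j=\frac12\Big(\frac1{d_j}+\frac1{d_j+2\zeta}\Big).
\end{equation}
On the support $|f|\lesssim1+h$, so $|\sum_j1/d_j|\lesssim(1+h)/Z\le(KG)^{-1}$. The term $1/d_1$ must therefore be compensated, and $|d_j|\le4nG$ for some $j\ne1$. After one more partition we may take $j=2$.

Thus each entry of a resonant term is a sum of boundedly many integrals
\begin{equation}\label{eq:IZG}
 I_{Z,G}=G^{-2}\iint\e^{\i u(|\xi-y|^2+\alpha w)}\varphi(f)\chi_Z(w)\prod_ja_j(d_j,\zeta)\d w\d\xi,
\end{equation}
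in which $y$ is changed only by signs and a permutation. The amplitudes satisfy $|\partial_d^k\partial_\zeta^la_j|\lesssim|d|^{-k}Z^{-l}$, and on the support
\[
 \zeta\sim Z,\qquad d_j\ge-\tfrac32\zeta,\qquad|d_j|\ge G/2,\qquad|d_1|\sim|d_2|\sim G,\qquad|v|\sim G^{-1}.
\]
The constants in these relations do not depend on $K$.

\begin{lem}\label{lem:small}
If $G^2Z\le1$, then $|I_{Z,G}|\lesssim G$.
\end{lem}
\begin{proof}
By a partition of unity there is a set $\mathcal C\supset\{1,2\}$ such that $|d_j|\le2K$ for $j\in\mathcal C$ and $|d_j|\ge K$ otherwise. We replace $w$ by $c=f$, which produces the factor $(G|v|)^{-2}$. We freeze $c$ and the differences $\xi_j-\xi_1$ for $j\in\mathcal C$, $j\ne1$. These differences range over a set of measure $\Oh(G)$.

Move all $\xi_j$ with $j\in\mathcal C$ by the same complex number $\Delta$, and the others by complex numbers $\Delta_j$, all of modulus at most $1$. We look for the new root in the form $\zeta+\Delta+\rho$ with $|\rho|\le G/10$. By \eqref{eq:f}, the equation $f=c$ reads
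\begin{equation}\label{eq:root}
 \sum_j\frac1{\xi_j-\zeta}=\sum_j\frac1{\xi_j+\zeta}+\frac{2(c-n)}\zeta .
\end{equation}
The sum over $j\in\mathcal C$ on the left changes by a quantity of modulus $\sim|\rho|G^{-2}$. All other terms change by $\Oh(K^{-2}+(1+h)Z^{-2})=\Oh(K^{-2})$. Rouch\'e's theorem gives a holomorphic solution $\rho=\Oh(K^{-2}G^2)$. Since $G^2Z\le1$, the new value of $w$ is $(\zeta+\Delta)^2+\Oh(K^{-2})$.

By Cauchy's inequalities the Hessian of $|\xi-y|^2+\alpha w$ in the free variables is
\[
 2\diag(|\mathcal C|+\alpha,1,\dots,1)+\Oh(K^{-2}),
\]
and both this Hessian and the amplitude are bounded in $C^\infty$. As $|\mathcal C|+\alpha\ge2+\alpha>0$, Lemma~\ref{lem:A} applies.
\end{proof}

\subsection{The caustic estimate}
For $G^2Z>1$ we will expand $\varphi$ in a Fourier integral. This separates the variables $d_j$ and leads to the phase
\begin{equation}\label{eq:Phi}
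 \Phi=\alpha\zeta^2+\frac{2(n-c_0)\sigma}\zeta+\sum_{j=1}^n\phi_j,\qquad
 \phi_j=(d_j+\zeta-y_j)^2+\frac\sigma{d_j}-\frac\sigma{d_j+2\zeta}.
\end{equation}

\begin{prop}[Caustic estimate]\label{prop:core}
Let $\Lambda\gtrsim1$, let $\eps>0$ be sufficiently small, and let
\[
 J=\int\e^{\i\Lambda\Phi}a_0(\zeta,\sigma)\prod_{j=1}^na_j(d_j,\zeta)\d d_1\cdots\d d_n\d\zeta\d\sigma .
\]
Assume that $a_0$ is bounded in $C^\infty$, that $|\partial_d^k\partial_\zeta^la_j|\lesssim|d|^{-k}$, and that the integrand has compact support on which
\[
 \zeta\sim\eps^{-2},\qquad|\sigma|\sim1,\qquad d_j\ge-\tfrac32\zeta,\qquad|d_j|\gtrsim\eps,\qquad|d_1|\sim|d_2|\sim\eps .
\]
Then, uniformly in $y$,
\begin{equation}\label{eq:J1}
 |J|\lesssim\eps^3\Lambda^{-\frac{n+1}2}E_n(\Lambda).
\end{equation}
If none of the numbers $\eps^2|\sum_{j\in\mathcal C}y_j|$, $\mathcal C\subset\{1,\dots,n\}$, lies in $[C_0^{-1},C_0]$ for a suitable constant $C_0$, then
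\begin{equation}\label{eq:J2}
 |J|\lesssim\eps^5\Lambda^{-\frac{n+2}2}.
\end{equation}
\end{prop}

\begin{proof}
We choose, in this order, a large constant $M$, a small constant $\eta$, the size of the squares in Step~2, and the upper bound for $\eps$. The terms of $\Phi$ with denominators $\zeta$ and $d_j+2\zeta$ are $\Oh(\eps^2)$ with all derivatives. We call them the \emph{small terms}.

Decompose each $a_j$ into \emph{inner} pieces, where $|d_j|\sim D_j\le M^{-1}$ with $D_j$ dyadic, a \emph{middle} piece, where $M^{-1}\lesssim|d_j|\lesssim M$, and an \emph{outer} piece, where $|d_j|\ge M$. Put $D_j=1$ for middle and outer pieces, and $\mathcal D=\prod_jD_j^{3/2}$. The indices $1$ and $2$ are inner with $D_j\sim\eps$, so the sum of $\mathcal D$ over all choices of pieces is $\Oh(\eps^3)$. It therefore suffices to prove both estimates for a fixed choice, with $\mathcal D$ in place of $\eps^3$. Contributions of size $\Oh(\mathcal D\Lambda^{-N})$ are called \emph{negligible}.

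\medskip\noindent\emph{Step 1. No middle pieces.}
Let $\mathcal C\supset\{1,2\}$ be the set of inner indices. Fix $\sigma$ and use the variables $\zeta$, $D_j^{-3/2}d_j$ for $j\in\mathcal C$, and $d_j+\zeta$ for $j\notin\mathcal C$. In these variables the amplitude and $\Phi''$ are bounded in $C^\infty$. Up to $\Oh(M^{-1}+\eps^2)$ the Hessian is diagonal, with entries $2(\alpha+|\mathcal C|)$, $2\sigma D_j^3/d_j^3$ and $2$. Moreover
\[
 \partial_\zeta\Phi=2(\alpha+|\mathcal C|)\zeta-2\sum_{j\in\mathcal C}y_j+\Oh(1).
\]
Lemma~\ref{lem:A} gives both estimates.

\medskip\noindent\emph{Step 2. Localisation.}
From now on at least one piece is a middle piece. Let $J_j=\int\e^{\i\Lambda\phi_j}a_j\d d_j$. We always have $J_j=\Oh(D_j^{3/2})$, trivially for middle pieces and by Lemma~\ref{lem:A} otherwise. For a middle piece, $J_j=\Oh((\Lambda|\zeta-y_j|)^{-N})$ when $|\zeta-y_j|$ is large. This proves \eqref{eq:J2}. For \eqref{eq:J1} it allows us to restrict $\zeta$ to an interval of bounded length.

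We introduce co-ordinates $(p,q)$ in place of $(\zeta,\sigma)$; these letters do not denote exponents in this proof. Put $\sigma=-q^3$, so that $|q|\sim1$. The function $\partial_d^2\phi_j=2(1-q^3/d^3)+\Oh(\eps^6)$ does not depend on $j$. It has one zero $d_*=q+\Oh(\eps^6)$, and
\begin{equation}\label{eq:fold}
 \phi_j(d_*+x)=\phi_j(d_*)+2(p-y_j)x+x^3g(x,p,q),\qquad p=\zeta+\tfrac32q+\Oh(\eps^4).
\end{equation}
This defines $p$ independently of $j$, and the remainders may be differentiated. For small $x$ the function $g$ is bounded in $C^\infty$ and $|g|\sim1$. We localise $(p,q)$ to one of boundedly many small squares. All statements below are understood on the concentric square of twice the size.

Split each middle piece by means of $\chi((d_j-d_*)/\eta)$, and call $j$ a \emph{fold index} if we take the part near $d_*$. Let $k\le n-2$ be the number of fold indices. For them we put $\psi_j=\phi_j(d_*)$. By \eqref{eq:fold} we may assume $|p-y_j|\lesssim\eta^2$, since otherwise the contribution is negligible.

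For the other indices we split the support into intervals on which $\partial_d^2\phi_j$ has one sign, and apply stationary phase. In an inner piece we use the variable $d_j/D_j$ and the large parameter $\Lambda/D_j$. In an outer piece only $|d_j+\zeta-y_j|\le1$ matters, by Lemma~\ref{lem:A}. Either the contribution is negligible, or there is a smooth critical point $d_j(p,q)$ with critical value $\psi_j$ and
\[
 J_j=D_j^{3/2}\big(\Lambda^{-1/2}\e^{\i\Lambda\psi_j}\tilde a_j+\Oh(\Lambda^{-N})\big).
\]
Here $\tilde a_j$ and $\nabla d_j$ are bounded in $C^\infty$, $|d_j-q|\ge\eta/2$, $|d_j|\gtrsim\eps$, and $|d_j|\sim D_j$ for inner pieces. We discard the remainders and put
\[
 \psi=\alpha\zeta^2+\frac{2(n-c_0)\sigma}\zeta+\sum_{j=1}^n\psi_j .
\]

\medskip\noindent\emph{Step 3. Derivatives of the reduced phase.}
Let $\psi^0=\alpha\zeta^2+\sum\psi_j^0$ be defined like $\psi$ but without the small terms, so that now $d_*=q$ and $\zeta=p-\frac32q$. Then $\psi-\psi^0=\Oh(\eps^2)$ with all derivatives. To see this, multiply the small terms by a parameter in $[0,1]$. The derivative of a critical value with respect to this parameter is the small term evaluated at the critical point. Furthermore, all derivatives of positive order of $\psi^0$ are $\Oh(\eps^{-2})$, so the change of $\zeta$ by $\Oh(\eps^4)$ also costs $\Oh(\eps^2)$.

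For a non-fold index write the critical point belonging to $\psi_j^0$ as $qe_j$. With $e=e_j$ it is determined by
\[
 y_j-p=q\Big(e-\frac32+\frac1{2e^2}\Big).
\]
Put $P(e)=e^2+e+1$. Differentiation gives
\begin{gather}
 q\,\partial_pe=-\frac{e^3}{e^3-1},\qquad q\,\partial_qe=-\frac{e(e-1)(2e+1)}{2P(e)},\label{eq:de}\\
 \partial_p\psi_j^0=-\frac q{e^2},\qquad\partial_q\psi_j^0=\frac{3q}{2e^2}-\frac{3q}e,\qquad
 \partial_q\frac q{e^2}=\frac3{P(e)},\qquad\partial_q\frac qe=\frac1{2e}+\frac{3e}{2P(e)}.\notag
\end{gather}
For a fold index $\psi_j^0=(p-y_j-q/2)^2-q^2$, and we put $e_j=1$. With $\Sigma=\sum_{j=1}^ne_j^{-1}$ we obtain
\begin{subequations}\label{eq:der}
\begin{align}
 \psi^0_q+\tfrac32\psi^0_p&=-3q\Sigma+2\sum_{j\text{ fold}}(p-y_j),\label{eq:d1}\\
 \psi^0_{pq}&=-3\alpha-3\sum_{j=1}^n\frac1{P(e_j)},\label{eq:d2}\\
 \psi^0_{qq}&=\frac92\Big(\alpha+\sum_{j=1}^n\frac{1-e_j}{P(e_j)}\Big)-\frac32\Sigma,\label{eq:d3}\\
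 q\,\psi^0_{qqq}&=\frac34\Sigma-\frac{27}4\sum_{j=1}^n\frac{e_j(e_j^4-e_j^3+2e_j+1)}{P(e_j)^3}.\label{eq:d4}
\end{align}
\end{subequations}
Also $\partial_p^2\psi_j^0=2/(1-e_j^3)$ for non-fold indices.

Consider the rational functions of $e$ which are bounded at infinity and have poles only where $e^3=1$. They are bounded on the range of the non-fold $e_j$, and the derivations \eqref{eq:de} preserve this class. Both $q\partial_p\Sigma$ and $q\partial_q\Sigma+\frac12\Sigma$ are sums of such functions. Hence all derivatives of $\Sigma$, and all derivatives of $\psi$ of order at least two, are $\Oh(1+|\Sigma|)$.

Let $\alpha_0=\min(1,\alpha+2)>0$. As the square is small, either $|\Sigma|\ge\alpha_0/20$ or $|\Sigma|\le\alpha_0/10$ holds throughout. In the first case fix $x_j=d_j-d_*$ for the fold indices. By \eqref{eq:fold} and \eqref{eq:d1}, the derivative of the total phase along $\partial_q+\frac32\partial_p$ is $-3q\Sigma+\Oh(\eta)$, and its higher derivatives are $\Oh(|\Sigma|)$. Integration by parts shows that the contribution is negligible.

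So let $|\Sigma|\le\alpha_0/10$. Then $\psi''$ is bounded in $C^\infty$. Since $e_1,e_2=\Oh(\eps)$, the identities \eqref{eq:der} imply:
\begin{enumerate}
\item[(a)] $\psi_{pq}\le-2\alpha_0$ for every $k$;
\item[(b)] if $k=n-2$, then $\psi_{qq}\ge4\alpha_0$;
\item[(c)] if $k=n-3\ge1$, then either $\psi_{qq}\ge4\alpha_0$ or $q\psi_{qqq}\le-\frac12$ on the whole square.
\end{enumerate}
For (c), let $j\ge3$ be the remaining non-fold index. If $e_j<1$, use \eqref{eq:d3}. If $e_j>1$, use \eqref{eq:d4}: the index $j$ contributes a positive term to the last sum, and each fold index contributes $\frac19$.

\medskip\noindent\emph{Step 4. The fold integrals.}
We need the following form of the uniform Airy asymptotics of \cite{CFU}. Let $W(\ell)=(|\ell|+\Lambda^{-2/3})^{-1/4}$. For a fold index and $\ell=p-y_j$,
\begin{equation}\label{eq:airy}
 J_j=\Lambda^{-1/2}W(\ell)\sum_\pm\e^{\i\Lambda(\psi_j+\rho_\pm)}\tilde a_\pm,
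\end{equation}
where $\rho_\pm$ is $C^1$ in $p$ and, for all $i\ge0$,
\[
 |\partial_q^i\tilde a_\pm|\lesssim1,\qquad|\partial_q^i\rho_\pm|\lesssim|\ell|^{3/2},\qquad|\partial_q^i\partial_p\rho_\pm|\lesssim|\ell|^{1/2}.
\]
The constants for $\rho_\pm$ do not depend on $\eta$.

Indeed, if $\ell g<0$, the function $2\ell x+x^3g$ has two small critical points $x_\pm\sim\pm|\ell|^{1/2}$, and we let $\rho_\pm$ be the critical values. Otherwise we put $\rho_\pm=0$. The bounds for $\rho_\pm$ follow by scaling $x$ by $|\ell|^{1/2}$ and from $\partial_p\rho_\pm=2x_\pm+x_\pm^3\partial_pg$.

Now let $L=|\ell|+\Lambda^{-2/3}$. For large $l$ the region $|x|\sim2^lL^{1/2}$ is non-stationary and contributes $\Oh(L^{1/2}(2^l\Lambda L^{3/2})^{-N})$ with all $q$-derivatives. This can be absorbed in $\tilde a_+$. In the region $|x|\lesssim L^{1/2}$ we scale $x$ by $L^{1/2}$. If $\Lambda L^{3/2}\lesssim1$, there is nothing more to prove. Otherwise $L\sim|\ell|$, and stationary phase with parameter $\Lambda L^{3/2}$ gives the factor $L^{1/2}(\Lambda L^{3/2})^{-1/2}=\Lambda^{-1/2}W(\ell)$. This proves \eqref{eq:airy}.

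\medskip\noindent\emph{Step 5. Integration in $q$ and $p$.}
Up to negligible terms, $J$ is now bounded by a finite sum of expressions
\[
 \mathcal D\Lambda^{-n/2}\int|\mathcal J(p)|\prod_{j\text{ fold}}W(p-y_j)\d p,\qquad\mathcal J(p)=\int\e^{\i\Lambda\Psi(p,q)}a(p,q)\d q .
\]
Here $a$ has bounded $q$-derivatives and $\Psi$ is $\psi$ plus $k$ functions $\rho_\pm$. Since $|\ell|\lesssim\eta^2$, the properties (a)--(c) hold for $\Psi$ with halved constants. We must show that the $p$-integral is $\Oh(\Lambda^{-1/2}E_n(\Lambda))$. We use H\"older's inequality together with
\begin{equation}\label{eq:W}
 \int_{-1}^1W(\ell)^{n-2}\d\ell\lesssim E_n(\Lambda).
\end{equation}

\emph{The case $k\le\max(n-4,0)$.} We use H\"ormander's $L^2$ argument \cite{H73}. Let $\mathcal T$ be the operator with kernel $\e^{\i\Lambda\Psi}a$. By (a) and two integrations by parts in $q$, the kernel of $\mathcal T\mathcal T^*$ is $\Oh((1+\Lambda|p-p'|)^{-2})$. Schur's test gives $\|\mathcal J\|_{L^2}\lesssim\Lambda^{-1/2}$. The norm $\|W^k\|_{L^2(-1,1)}$ is of order $1$ for $k\le1$, of order $\log^{1/2}(2+\Lambda)$ for $k=2$, and of order $\Lambda^{(k-2)/6}$ for $k\ge3$. In each case it is $\Oh(E_n(\Lambda))$.

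\emph{The case $\Psi_{qq}\gtrsim1$.} Van der Corput's lemma gives $|\mathcal J|\lesssim\Lambda^{-1/2}$, and \eqref{eq:W} applies because $k\le n-2$.

\emph{The case $k=n-3$ and $|\Psi_{qqq}|\sim1$.} By \eqref{eq:W} it suffices to find $p_*$ with
\begin{equation}\label{eq:last}
 |\mathcal J(p)|\lesssim\Lambda^{-1/2}W(p-p_*).
\end{equation}
Suppose that $\Psi_{qqq}>0$; otherwise use maxima instead of minima. Let $\omega(p)$ be the minimum of $\Psi_q(p,\cdot)$ on the doubled $q$-interval, attained at $q_*$. By (a), $\omega$ decreases with slope bounded away from zero. Hence $|\omega(p)|\gtrsim|p-p_*|$ for some $p_*$.

If $q_*$ is an endpoint, then $|\Psi_{qq}|\gtrsim1$ on the original interval and \eqref{eq:last} follows. Otherwise $|\Psi_{qq}|\sim|q-q_*|$, and $|\Psi_q|\ge|\omega|/2$ for $|q-q_*|\ll|\omega|^{1/2}$. Van der Corput's lemma, applied with the first derivative on this interval and with the second derivative outside it, gives
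\[
 |\mathcal J|\lesssim(\Lambda|\omega|)^{-1}+\Lambda^{-1/2}|\omega|^{-1/4}.
\]
With the third derivative it gives $|\mathcal J|\lesssim\Lambda^{-1/3}$. Using the first bound for $|\omega|\ge\Lambda^{-2/3}$ and the second otherwise, we obtain \eqref{eq:last}.

By (b) and (c) these three cases are exhaustive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:av}}
By Lemma~\ref{lem:small}, the terms with $G^2Z\le1$ add up to $\Oh(\sum_ZZ^{-1/2})=\Oh(1)$. So let $G^2Z>1$. Then $Z^{-1/2}<G<Z$ and $GZ>Z^{1/2}$. In \eqref{eq:IZG} we insert
\[
 \varphi(f)=\frac1{2\pi}\int\widehat{\varphi_0}(hs)\e^{\i s(f-c_0)}\d s .
\]
For fixed $\xi$ and $s$ the phase has $w$-derivative $u\alpha+s|v|^2$, and $|v|\sim G^{-1}$. We cut off smoothly the range where $|s|/G^2$ is very small or very large. There each integration by parts in $w$ gains a factor $(GZ\langle s/G^2\rangle)^{-1}$. Afterwards we apply Lemma~\ref{lem:A}, for fixed $w$, in those $\xi_j$ with $|\xi_j|\ge KZ\langle s\rangle$, where the Hessian is $2uI+\Oh(K^{-4})$. The other integrations are estimated by volume. Thus this range contributes at most a multiple of
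\[
 G^{-2}Z^2\int(Z\langle s\rangle)^n\big(GZ\langle s/G^2\rangle\big)^{-N}\d s\lesssim Z^{-1}.
\]
For each $Z$ there are $\Oh(\log Z)$ values of $G$, so these contributions add up to $\Oh(1)$.

In the range $|s|\sim G^2$ we substitute $s=2u\sigma/\zeta$. Then $\mathrm dw\d s=4u\d\zeta\d\sigma$, and by \eqref{eq:f} the phase is $u\Phi$ with $\Phi$ from \eqref{eq:Phi}. Put
\[
 Q=(G^2Z)^{1/3},\qquad\eps=G/Q=(G/Z)^{1/3}\le K^{-1/3},\qquad\Lambda=uQ^2 .
\]
We scale $(\zeta,d,y)$ by $Q$ and $\sigma$ by $Q^3$. Since $Z/Q=\eps^{-2}$, the integral becomes $G^{-2}Q^{n+4}(1+hG^2)^{-N}J$, where $J$ satisfies the assumptions of Proposition~\ref{prop:core} if $K$ is large. By \eqref{eq:J1} it is bounded by a multiple of
\[
 G(1+hG^2)^{-N}E_n(Q^2).
\]
By \eqref{eq:J2} we may replace $E_n(Q^2)$ by $\eps^2/Q=Z^{-1}$, unless $Z$ is comparable to one of the numbers $|\sum_j\iota_jy_j|$ with $\iota_j\in\{0,\pm1\}$. This exception concerns boundedly many $Z$.

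Since $Z\lesssim\sqrt T$ and $h\ge\delta$, we have $Q^2\lesssim(1+hG^2)\delta^{-1}\Theta^{1/3}$. Moreover $E_n(\Lambda\Lambda')\lesssim(\Lambda')^{(n-2)/2}E_n(\Lambda)$ for $\Lambda'\ge1$. Summation over $G$ and $Z$ therefore yields
\[
 h^{-1/2}\delta^{-\frac{n-2}2}E_n(\Theta^{1/3})\le\delta^{-\frac{n-1}2}E_n(\Theta^{1/3}).
\]
This is \eqref{eq:goal} for the resonant terms. Together with Proposition~\ref{prop:nonres} it proves the theorem. \qed

\section{Dispersive estimates}\label{sec4}
\subsection{Collecting the estimates}

\begin{thm}[Cubic decay rates]\label{thm:main}
Let $n\ge3$, $\kappa>0$, $\gamma\ne0$, and let \eqref{eq:A} be positive definite with $\alpha\neq0$. Then the solution of \eqref{eq:CP} with data $U(0)=U_1$, $U_t(0)=U_2$, $\theta(0)=\theta_0$ satisfies
\[
 \|\sqrt{A(\D)}U(t),U_t(t),\theta(t)\|_q\lesssim\varrho_n(t)^{\frac1p-\frac1q}\,\|\sqrt{A(\D)}U_1,U_2,\theta_0\|_{p,r},\qquad t\ge0,
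\]
with $\varrho_n$ from \eqref{eq:rate} and $1/p+1/q=1$. Here either $1<p\le2$ and $r\ge n(1/p-1/q)$, or $p=1$ and $r>n$.
\end{thm}
\begin{proof}
We sum dyadic pieces as in Brenner \cite{Bre}. Let $\sum_{R\in2^{\mathbb Z}}\vartheta(\xi/R)=1$ for $\xi\ne0$. By \eqref{eq:loc} with $T=Rt$,
\[
 \|S(t)\vartheta(\D/R)\|_{L^1\to L^\infty}\lesssim R^n\varrho_n\big(t\min(1,R^2)\big).
\]
For $R\le1$ we have $\varrho_n(tR^2)\le R^{1-n}\varrho_n(t)$, so these pieces add up to one operator of norm $\Oh(\varrho_n(t))$. For $R>1$ the bound is $R^n\varrho_n(t)$. This settles $p=1$.

For $p>1$ we interpolate with the $L^2$ bound and obtain $(R^n\varrho_n(t))^{1/p-1/q}$ for each piece, with $R=1$ for the sum of the low frequencies. The claim follows from the embeddings $H^r_p\subset B^r_{p,2}$ and $B^0_{q,2}\subset L^q$, valid for $1<p\le2\le q<\infty$ \cite[Thm.~6.4.4]{BL}.
\end{proof}

At $t=0$ the estimate is Sobolev's embedding, so no $r<n(1/p-1/q)$ is admissible.

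\subsection{Lower bounds}

\begin{thm}[Sharpness]\label{thm:low}
Consider any medium as in Theorem~\ref{thm:main}. Let $1\le p\le2$, $1/p+1/q=1$ and $r\in\R$. Then for all large $t$
\[
 \sup_{V_0\ne0}\frac{\|S(t)V_0\|_q}{\|V_0\|_{p,r}}\gtrsim t^{-\min\left(\frac{n-1}2,\frac{8n-3}{18}\right)\left(\frac1p-\frac1q\right)} .
\]
For $n=6$ and $p=1$ the left-hand side is $\gtrsim t^{-5/2}\log t$.
\end{thm}
\begin{proof}
We use data of Knapp type. Let $\xi=L_tX$, where the $L_t$ are uniformly bounded invertible linear maps and $X$ ranges over a fixed ball. Suppose that $B(\xi)$ has an eigenvalue $\nu$ with
\begin{equation}\label{eq:knapp}
 t\nu=\ell_t\cdot X+\Gamma_t(X)+O_t(X),\qquad\ell_t\in\R^n,
\end{equation}
and an eigenvector $\mathcal V_t(X)$ with one component equal to $1$. Suppose also that $O_t$ and $\mathcal V_t$ are bounded in $C^\infty$. For a fixed bump function $a$ on the ball put $\widehat{V_0}(L_tX)=a\e^{-\i O_t}\mathcal V_t$. Then $\|V_0\|_{p,r}\lesssim|\det L_t|^{1-1/p}$, and the distinguished component shows that
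\begin{equation}\label{eq:low}
 \frac{\|S(t)V_0\|_q}{\|V_0\|_{p,r}}\gtrsim|\det L_t|^{\frac1p-\frac1q}\,\|\mathcal F^{-1}(a\e^{\i\Gamma_t})\|_q .
\end{equation}

To find eigenvalues we use \eqref{eq:res} and \eqref{eq:H} with $R=1$. If $\nu=(|\xi|^2+\alpha\zeta^2)^{1/2}$ and the complex number $\zeta$ solves \eqref{eq:root} with $c=c(\nu,\xi)$, then $\nu$ is an eigenvalue of $B(\xi)$ with eigenvector
\[
 \frac1{v_1}\Big(-\frac{\i}{\nu}\sqrt A\,v,\ v,\ -\frac{\gamma c}{\nu-\i\kappa|\xi|^2}\Big),\qquad v=v(\zeta^2,\xi).
\]
Denote the right-hand side of \eqref{eq:root} by $\mathcal R(\zeta,\xi)$. It is holomorphic near $\zeta=1$ and $\xi=(1,1,0,\dots,0)$ or $\xi=(1,\dots,1)$, because $\nu>0$ and $\Im b>0$ at these points. Below, all remainders are holomorphic on a fixed complex neighbourhood, so they may be differentiated. In both constructions $|v_j|\lesssim|v_1|\sim t^{1/2}$ on this neighbourhood, so the eigenvector is bounded in $C^\infty$.

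\medskip\noindent\emph{Near a mirror plane.} Let
\[
 \xi=\rho\,(1+t^{-1/2}g,\ 1-t^{-1/2}g,\ t^{-1/2}e),\qquad\zeta=\rho(1+z/t),
\]
with $(\rho,g,e)\in\R\times\R\times\R^{n-2}$ near $(1,1,0)$. Equation \eqref{eq:root} becomes
\[
 \frac{2z}{g^2-z^2/t}+\sum_j\frac1{t^{-1/2}e_j-1-z/t}=\rho\mathcal R .
\]
The implicit function theorem, with $t^{-1/2}$ as a parameter, gives a solution $z=\Oh(1)$. Hence $t\nu=t\rho\sqrt{2+\alpha}+\Oh(1)$. With $X=(\rho,\rho g,\rho e)$ this is \eqref{eq:knapp} with $\Gamma_t=0$ and $|\det L_t|\sim t^{-(n-1)/2}$. This proves the first assertion for $n\le6$.

\medskip\noindent\emph{Near the diagonal.} Let $n\ge6$ and
\[
 \xi=\rho\,(1+t^{-1/2}g,\ 1-t^{-1/2}g,\ \mathbf 1+t^{-1/3}e),\qquad\zeta=\rho(1+t^{-2/3}z),
\]
where $\mathbf 1=(1,\dots,1)\in\R^{n-2}$. We take $(\rho,g,e)$ near $(1,1,e_*\mathbf 1)$, with $e_*$ the real cube root of $\alpha$. Now \eqref{eq:root} becomes
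\[
 \frac{2z}{g^2-t^{-1/3}z^2}+\sum_j\frac1{e_j-t^{-1/3}z}=t^{-1/3}\rho\mathcal R .
\]
The implicit function theorem gives $2z=-g^2\sum_je_j^{-1}+\Oh(t^{-1/3})$. With $\nu_0=\sqrt{n+\alpha}$ it follows that
\begin{gather*}
 t\nu=t\nu_0\rho+\frac{t^{2/3}\rho}{\nu_0}\sum_je_j+\frac{t^{1/3}\rho}{2\nu_0}F(g,e)+\Oh(1),\\
 F(g,e)=|e|^2-\frac1{\nu_0^2}\Big(\sum_je_j\Big)^2-\alpha g^2\sum_j\frac1{e_j}.
\end{gather*}
Write $g=1+s_1$ and $e=(e_*+s_2)\mathbf 1+e'$ with $\sum_je_j'=0$. The Taylor expansion of $F$ in $e'$ has no linear term. Its quadratic term is $(1-\alpha g^2(e_*+s_2)^{-3})|e'|^2$, which vanishes at $s=0$. Therefore
\begin{equation}\label{eq:F}
 F=(\text{affine in }s)+\frac1{e_*}\sum_j(e_j')^3+\Oh\big(|s|^2+|s||e'|^2+|e'|^4\big).
\end{equation}

For $n\ge7$ put $s=t^{-1/6}\tilde s$, $e'=t^{-1/9}\tilde e$ and $X=(\rho,\rho\tilde s,\rho\tilde e)$. Then \eqref{eq:knapp} holds with $\Gamma_t=0$ and
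\[
 |\det L_t|\sim t^{-\frac12-\frac{n-2}3-\frac13-\frac{n-3}9}=t^{-\frac{8n-3}{18}} .
\]
Now \eqref{eq:low} gives the first assertion for $n\ge7$.

For $n=6$ put $s=t^{-1/6}\tilde s$, $X=(\rho,\rho\tilde s,\rho Y)$ with $Y\in\R^3$, and
\[
 e'=t^{-1/12}(Y_1+Y_2+Y_3,\ Y_1-Y_2-Y_3,\ Y_2-Y_1-Y_3,\ Y_3-Y_1-Y_2).
\]
Then $\sum_j(e_j')^3=24t^{-1/4}Y_1Y_2Y_3$, and the remainder in \eqref{eq:F} is $\Oh(t^{-1/3})$. So \eqref{eq:knapp} holds with
\[
 \Gamma_t=\Lambda\rho Y_1Y_2Y_3,\qquad\Lambda\in\R,\quad|\Lambda|\sim t^{1/12},\qquad|\det L_t|\sim t^{-29/12}.
\]
Choose $a$ such that $a\d X=a_0(\rho,\tilde s)a_1(Y_1)a_1(Y_2)a_1(Y_3)\d\rho\d\tilde s\d Y$, with non-zero bump functions $a_0\ge0$ and $a_1\ge0$, where $a_1$ is even and $\widehat{a_1}\ge0$. Then
\[
 \int a\e^{\i\Gamma_t}\d X=\int a_0\,a_1(Y_1)a_1(Y_2)\,\widehat{a_1}(\Lambda\rho Y_1Y_2)\d\rho\d\tilde s\d Y_1\d Y_2\gtrsim\frac{\log|\Lambda|}{|\Lambda|},
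\]
because the set where $|Y_1|,|Y_2|\ll1$ and $|\Lambda Y_1Y_2|\ll1$ has area of this order. By \eqref{eq:low} with $p=1$ the quotient is $\gtrsim t^{-29/12}\,t^{-1/12}\log t=t^{-5/2}\log t$.
\end{proof}

\end{document}
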